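# Between the Simplex and the Cross-Polytope: A Phase Transition for Energy Minimization in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $s>2$ and all sufficiently large $n$, we determine the minimizers of the Riesz $s$-energy of $N$ points on $S^{n-1}$ for every $N$ with $n+2\le N\le 2n-1$. There are two phases. They generalize the triangular bipyramid and the square pyramid, and we locate the transition between them up to a bounded number of points. The result also holds for steep Gaussian potentials.

## 1. Introduction

### 1.1 History and Context

The Riesz $s$-energy of points $x_1,\dots,x_N$ on the unit sphere $S^{n-1}\subset\mathbb R^n$ is
$$\sum_{i<j}|x_i-x_j|^{-s}.$$
A configuration of least energy is a *minimizer*. Uniqueness will always mean uniqueness up to isometry and relabeling.

For $N\le n+1$ the regular simplex is a minimizer for every $s>0$, and for $N=2n$ so is the cross-polytope [CK]. This paper concerns the gap
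$$n+2\le N\le 2n-1. \tag{1}$$
The following is known about it.

- The packing problem is solved, but its solutions are far from unique [R], [K].
- No configuration minimizes all completely monotonic potentials at once [CK, Proposition 1.4]. The harmonic potential was studied numerically in [BBCGKS].
- For $N=n+2$, the logarithmic energy is minimized by two orthogonal simplices of nearly equal size. This was proved in [DLT] for $n=3$, in [D] for $n=4,5$, and by Dragnev and Musin [DM] in general. They pose the Riesz case as an open problem.
- For $n=3$, the gap consists of the five-point problem. Schwartz [S] proved the phase transition observed in [MKS]: the triangular bipyramid gives way to a square pyramid at $s\approx15.048$.

Recent computer-assisted work treats eight and eleven points on $S^2$ [KLT], [XWX], which lie outside (1). We know of no published determination of a minimizer in the range (1) with $n\ge4$ and $s>2$.

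### 1.2 The Main Results

Put $r=N-n$ and $M=2n-N$. Then $r\ge2$, $M\ge1$ and $N=2r+M$. There are two competitors.

The *iterated bipyramid* (IBP) consists of $r-1$ mutually orthogonal antipodal pairs, together with a regular simplex of $M+2$ vertices centered at the origin in the orthogonal complement.

A *cross pyramid* (CP) consists of the following points of $\mathbb R^r\oplus\mathbb R^{M-1}\oplus\mathbb R$:
$$\big(\pm\sqrt{1-h^2}\,e_i,\ 0,\ -h\big)\quad(1\le i\le r),\qquad \big(0,\ \sqrt{1-k^2}\,y_j,\ k\big)\quad(1\le j\le M).$$
Here the $y_j$ are the unit vertices of a centered regular simplex, and $h,k$ are parameters. When $M=1$ the top point is the pole, so $k=1$.

For $(n,N)=(3,5)$ these are the triangular bipyramid and the square pyramids.

**Theorem 1.1 (Phase Transition).** *Fix $s>2$. With $p=s/2$, put*
$$a=\frac{p(p+1)}2,\qquad b=p(1-2^{-p-1}),\qquad c=2(p-1+2^{-p}),$$
$$\nu=\frac{2(a-b)}{2a-b-\sqrt{ac}}\in(1,2). \tag{2}$$
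*For every sufficiently large $n$ there is a real number $N_*=\nu n+O(1)$ such that, for all $N$ in the range (1):*

1. *If $N<N_*$, the IBP is the unique minimizer.*
2. *If $N=N_*$, the minimizers are the IBP and exactly one CP.*
3. *If $N>N_*$, some CP is the unique minimizer.*

For $s=3,4,10$ we have $\nu\approx1.76,\ 1.65,\ 1.43$. Also $\nu\to2$ as $s\to2$, and $\nu\to1$ as $s\to\infty$. So at each ratio $N/n\in(1,2)$, both phases occur as $s$ varies.

For $N=2n-1$, the pyramid over a cross-polytope wins for any fixed $s>2$ once $n$ is large. In dimension three it does not win until $s$ passes $15$.

**Theorem 1.2.** *Fix $\lambda\ge4$. Theorem 1.1 holds for the potential $\exp(-\lambda|x-y|^2/2)$, with*
$$a=\lambda^2/2,\qquad b=\lambda(1-e^{-\lambda}),\qquad c=2(\lambda-1+e^{-\lambda}).$$

The required size of $n$ depends on the potential, and we do not estimate it. In particular, we do not settle small dimensions, or exponents that grow with $n$ such as $s=n-2$.

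### 1.3 Verification

The plan of the proof is taken from [S]. One places under the potential an auxiliary potential which touches it at the important distances and whose energy can be controlled separately. This confines the minimizers to a small region. There they are shown to be symmetric, and a two-parameter problem remains. In [S] the auxiliary potentials are handled by Tumanov's theorem [T] and by a large computation. Here a matrix identity does that job, and no computer is needed.

**Part 0, Assembly (§3).** The main results are deduced from four theorems.

**Part 1, Interpolation (§4).** The energy is written as a constant plus nonnegative terms. The device of pairing a Gram matrix with a frame for its kernel comes from Bukh and Cox [BC] and Glazyrin and Park [GP].

**Part 2, Containment (§5).** Every minimizer is close to one of two models.

**Part 3, Symmetrization (§6).** A minimizer close to a model has all the symmetries of that model. We use the matrix form of the equilibrium equations, as in [DM].

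**Part 4, Symmetric Configurations (§7).** The two competitors are compared near the transition.

## 2. Preliminaries

### 2.1 Admissible Potentials

We write potentials as functions of the inner product. Let $f:[-1,1]\to\mathbb R\cup\{+\infty\}$ be continuous. Assume that on $[-1,1)$ it is finite and smooth, with $f'>0$ and $f''>0$. Define
$$p=f'(0),\qquad \varphi(t)=f(t)-f(0)-pt,$$
$$a=\tfrac12\varphi''(0),\qquad b=-\varphi'(-1),\qquad c=2\varphi(-1).$$
For $f=(1-t)^{-p}$ and $f=e^{\lambda t}$, these are the constants $a,b,c$ of §1.2. Up to positive factors, these two functions are the Riesz and Gaussian potentials.

Our auxiliary potential is
$$\Gamma(t)=\max_{|\pi|\le1/2}\big(-2t\pi-(1-t)\pi^2\big)=\begin{cases}t^2/(1-t),&t\le1/3,\\ (5t-1)/4,&t\ge1/3.\end{cases}$$
The function $\psi=\varphi-c\Gamma$ vanishes at $-1$, and vanishes doubly at $0$. We call $f$ *admissible* if $\psi>0$ at all other points and
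$$\psi''(0)=2(a-c)>0,\qquad \psi'(-1)=\tfrac34c-b>0.$$
Then $0<b<c<a$. For $\theta\in[0,1]$ put
$$\beta=\beta(\theta)=a(1-\theta)+b\theta,\qquad \Lambda=\max(c,\beta^2/a),\qquad \theta_*=\frac{a-\sqrt{ac}}{a-b}\in(0,1).$$
We have $\beta^2/a>c$ exactly when $\theta<\theta_*$, and $\nu=2/(1+\theta_*)$. In applications $\theta$ will be the ratio $M/N$.

### 2.2 The Excess

A configuration $X$ has Gram matrix $G=(t_{ij})$, where $t_{ij}=x_i\cdot x_j$, and sum $S=\sum x_i$. Since $\sum_{i\ne j}t_{ij}=|S|^2-N$, the energy $\sum_{i\ne j}f(t_{ij})$ differs by a constant from the *excess*
$$\mathcal E(X)=p|S|^2+\sum_{i\ne j}\varphi(t_{ij})-cr.$$
Counting inner products gives
$$\mathcal E(\mathrm{IBP})=(M+2)(M+1)\,\varphi\Big(\frac{-1}{M+1}\Big)-c, \tag{3}$$
$$\begin{aligned}\mathcal E(\mathrm{CP})={}&p(Mk-2rh)^2+2r\big[\varphi(2h^2-1)-\varphi(-1)\big]+2r(2r-2)\varphi(h^2)\\&+4rM\varphi(-hk)+M(M-1)\,\varphi\Big(\frac{Mk^2-1}{M-1}\Big).\end{aligned} \tag{4}$$
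The last term is absent when $M=1$.

### 2.3 Model Matrices

For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Frobenius inner product and norm, and $\circ$ is the entrywise product.

A *matching* is a set of $q$ disjoint pairs $\{i,i'\}$ of indices. A position $(i,j)$ with $i\ne j$ is *free* if it is not one of these pairs. Given a matching, we define:

- $P$, the orthogonal projection of $\mathbb R^N$ onto the span of the vectors $e_i+e_{i'}$;
- $G_0$, the matrix with $1$ on the diagonal, $-1$ at the pairs and $0$ at the free positions;
- $v_1$ and $v_2$, the normalized indicator vectors of the matched and unmatched indices.

With $\vartheta=1-2q/N$, put
$$u=\sqrt{1-\vartheta}\,v_1+\sqrt\vartheta\,v_2=\frac{(1,\dots,1)}{\sqrt N},\qquad w=\sqrt\vartheta\,v_1-\sqrt{1-\vartheta}\,v_2.$$
The plane $W$ spanned by $u,w$ is invariant under $P$ and $G_0$. On $W$ we have $P=v_1v_1^T$ and $G_0=v_2v_2^T$.

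For $g\ge0$ define the *model*
$$G_g=G_0+\Delta_g,\qquad \Delta_g=g\,ww^T-v_2v_2^T.$$
On $W$ it has eigenvalues $0$ and $g$. On $W^\perp$ it has the eigenvalue $0$ with multiplicity $q-1$, and its other eigenvalues there are $1$ and $2$.

A sequence of unit vectors is *flat* if its entries are $O(N^{-1/2})$. All implied constants may depend on $f$. Those involving flat vectors may also depend on the sequence.

## 3. Proof Assembly

*Reading Guide: this section needs only §2.*

**Theorem 3.1 (Interpolation).** *The potentials $(1-t)^{-p}$ with $p>1$, and $e^{\lambda t}$ with $\lambda\ge4$, are admissible.*

In the next three theorems, $f$ is any admissible potential.

**Theorem 3.2 (Containment).** *Take a sequence of minimizers in the range (1) with $n\to\infty$. Along a subsequence, $M/N$ tends to a limit $\theta$, the sum $S$ tends to $0$, and there are matchings for which $\|G-G_g\|\to0$. Moreover, one of the following holds:*

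- **(B)** $\theta\ge\theta_*$, $q=r-1$ and $g=0$;
- **(P)** $\theta\le\theta_*$, $q=r$ and $g=\beta(\theta)/a$.

**Theorem 3.3 (Symmetrization).** *Along such a subsequence, the following hold for large $n$.*

1. *If $\widetilde G$ are Gram matrices of minimizers with the same $(n,N)$ and $\|\widetilde G-G_g\|\to0$, then $\widetilde G=G$.*
2. *The minimizer is the IBP in case (B), and is a CP in case (P).*

**Theorem 3.4 (Critical).** *There are an open interval $I\ni\theta_*$ and numbers $\theta_n=\theta_*+O(1/n)$ such that the following holds when $n$ is large and $M/N\in I$. The IBP is a minimizer exactly when $M/N\ge\theta_n$. Some CP is a minimizer exactly when $M/N\le\theta_n$.*

**Proof of Theorems 1.1 and 1.2.** By Theorem 3.1 the potential is admissible. Apply Theorems 3.2 and 3.3 to any putative sequence of counterexamples. They show that, for large $n$:

- every minimizer is the IBP or a CP;
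- only the IBP occurs when $M/N$ lies above $I$;
- only CPs occur when $M/N$ lies below $I$.

Theorem 3.4 decides the remaining cases.

The IBP is not a CP, because a CP has either $r$ antipodal pairs or a positive inner product. So two sequences of minimizing CPs with the same parameters $(n,N)$ both fall under case (P) along a common subsequence. After relabeling they have the same model, and Statement 1 of Theorem 3.3 shows that they coincide. Thus for large $n$ at most one CP is a minimizer.

Since $M/N=2n/N-1$, we may take $N_*=2n/(1+\theta_n)=\nu n+O(1)$. ♠

## 4. The Interpolation Theorem

*Reading Guide: §4.1 proves Theorem 3.1. Later sections use only §4.2.*

### 4.1 Admissibility

**Lemma 4.1 (A1).** *The potential $(1-t)^{-p}$ is admissible for $p>1$.*

**Proof.** We have
$$(1-t)\varphi(t)=pt^2+\big[(1-t)^{1-p}-1-(p-1)t\big].$$
Taylor's formula gives $\varphi(t)=\rho(t)\,t^2/(1-t)$, where
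$$\rho(t)=p+p(p-1)\int_0^1(1-\tau)(1-\tau t)^{-p-1}\,d\tau.$$
Here $\rho'>0$, $\rho(-1)=c$ and $\rho(0)=a$. Therefore
$$\psi(t)\ge\big(\rho(t)-\rho(-1)\big)\frac{t^2}{1-t},$$
with equality for $t\le1/3$. All the conditions follow. ♠

**Lemma 4.2 (A2).** *The potential $e^{\lambda t}$ is admissible for $\lambda\ge4$.*

**Proof.** We have $2\lambda-2<c<2\lambda-1.9$ and $b<\lambda$. Hence $a>c$ and $3c/4>b$. With $x=\lambda/3\ge4/3$,
$$\psi(1/3)\ge \frac{x^2}2+\frac{x^3}6-x+0.3\ge\frac{x^3}6-0.2>0.$$
For $t\ge1/3$ we have $\psi'(t)\ge\lambda(e^{4/3}-1)-5\lambda/2>0$. So $\psi>0$ on $[1/3,1]$.

On $[-1,1/3]$, the function $(1-t)\psi$ equals $\chi(t)=(1-t)\varphi(t)-ct^2$. The third derivative
$$\chi'''(t)=\lambda^2e^{\lambda t}\big(\lambda(1-t)-3\big)$$
has one real zero. By Rolle's theorem, $\chi$ has at most four real zeros, counted with multiplicity. Three of them are $-1,0,0$. The fourth lies in $(1/3,1)$, because $\chi(1/3)>0>\chi(1)$. As $\chi''(0)>0$, we get $\psi>0$ on $(-1,0)\cup(0,1/3]$. ♠

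### 4.2 The Basic Identity

For $|\pi|\le1/2$ define
$$\Phi(t,\pi)=\varphi(t)+2ct\pi+c(1-t)\pi^2.$$

**Lemma 4.3 (A3).** *If $f$ is admissible then $\Phi(t,\pi)\ge\psi(t)$, and for some $c_0>0$,*
$$\Phi\ge c_0(t^2+\pi^2)\quad\text{if }t\ge-0.9,\qquad \Phi\ge c_0\big(1+t+(\pi-\tfrac12)^2\big)\quad\text{if }t\le-0.9.$$

**Proof.** The first claim is the definition of $\Gamma$. It also settles the case $t\ge1/3$, where $\psi$ is bounded below by a positive constant. For $t\le1/3$,
$$\Phi=\psi(t)+c(1-t)\Big(\pi+\frac t{1-t}\Big)^2.$$
By admissibility, $\psi$ dominates a positive multiple of $t^2$ on $[-0.9,1/3]$, and of $1+t$ on $[-1,-0.9]$. On these two intervals $-t/(1-t)$ is $O(|t|)$ and $\frac12+O(1+t)$, respectively. ♠

The affine dependencies of $X$ are the vectors $z\perp u$ with $Gz=0$. They form a space of dimension at least $N-n-1=r-1$. Choose a subspace of dimension exactly $r-1$, adjoin $u$, and let $\Pi$ be the orthogonal projection onto the resulting space. Then
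$$\operatorname{rank}\Pi=r,\qquad \Pi u=u,\qquad G\Pi=Guu^T. \tag{5}$$
Since $2\Pi-I$ is orthogonal, $|\Pi_{ij}|\le1/2$ for $i\ne j$. Put $T=\langle G,\Pi\circ\Pi\rangle$. The Schur product theorem gives $T\ge0$.

**Lemma 4.4 (A4).**
$$\mathcal E(X)=\Big(p-\frac{2c}N\Big)|S|^2+cT+\sum_{i\ne j}\Phi(t_{ij},\Pi_{ij}).$$

**Proof.** By (5) we have $\langle G,\Pi\rangle=|S|^2/N$, and so
$$\sum_{i\ne j}t_{ij}\Pi_{ij}=\frac{|S|^2}N-r.$$
Since $t_{ii}=1$, we also have
$$\sum_{i\ne j}(1-t_{ij})\Pi_{ij}^2=\|\Pi\|^2-T=r-T.$$
Substitute these into the sum of the $\Phi(t_{ij},\Pi_{ij})$. ♠

## 5. The Containment Theorem

*Reading Guide: this section needs §2 and §4.2.*

Fix a sequence of minimizers with $n\to\infty$ and $M/N\to\theta$. We pass to subsequences freely.

### 5.1 An Upper Bound

**Lemma 5.1 (B1).** $\limsup\mathcal E(X)\le a-\Lambda$.

**Proof.** If $\theta>0$ then $M\to\infty$, and (3) tends to $a-c$.

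Next consider the CP with
$$2rh^2=\frac MN\,g,\qquad Mk^2=\frac{2r}N\,g,\qquad h,k>0.$$
It satisfies $Mk=2rh$. If $0<\theta<1$ and $g\in(0,1]$ is fixed, then (4) tends to
$$-2b\theta g+a\theta^2g^2+2a\theta(1-\theta)g^2+a\big((1-\theta)g-1\big)^2=a+ag^2-2\beta g.$$
The choice $g=\beta/a$ gives $a-\beta^2/a$.

If $\theta=0$, take $g=N/(2r)$. The last term of (4) vanishes and the others are $O(M/N)$.

Since $\Lambda=a$ at $\theta=0$ and $\Lambda=c$ at $\theta=1$, all cases are covered. ♠

In particular, the three terms in Lemma A4 are bounded.

### 5.2 Finding the Pairs

Choose a maximal matching among the pairs with $t_{ij}\le-0.9$. Put
$$\Delta=G-G_0,\qquad \Theta=\Pi-P,\qquad d=\sum_{\text{pairs}}(1+t_{ii'}).$$

**Lemma 5.2 (B2).** *The quantities $\|\Delta\|$, $\|\Theta\|$, $d$ and $|q-r|$ are bounded.*

**Proof.** Call a free position $(i,j)$ *stray* if $t_{ij}\le-0.9$. By maximality one of its indices, say $i$, has a partner $i'$. Then
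$$t_{i'j}\ge2(0.9)^2-1>0.6.$$
The position $(i',j)$ determines $(i,j)$, and it contributes a definite amount to $\sum\Phi$. So there are $O(1)$ stray positions.

Lemma A3 now bounds $d$, $\|\Delta\|$ and the off-diagonal part of $\Theta$.

For the diagonal, (5) gives
$$\Pi_{ii}+\sum_{j\ne i}t_{ij}\Pi_{ij}=\frac{x_i\cdot S}N=O(1/N).$$
Hence
$$\Theta_{ii}=\Theta_{ii'}-\tfrac12\Delta_{ii'}-\sum_{j\ne i}\Delta_{ij}\Theta_{ij}+O(1/N),$$
where the first two terms are absent if $i$ is unmatched. Each term is bounded in $\ell^2$ as a function of $i$. So $\|\Theta\|=O(1)$.

Finally, $\|\Theta\|^2=r+q-2\operatorname{tr}(\Pi P)\ge|r-q|$. ♠

Thus $\vartheta\to\theta$, and $G$ has bounded operator norm. Since $u^TGu=|S|^2/N$, it follows that $|Gu|\to0$.

### 5.3 Separating the Scales

Call a free position *small* if $|\Delta_{ij}|+|\Theta_{ij}|\le N^{-1/8}$, and *large* otherwise. Call a pair *tight* if $1+t_{ii'}\le N^{-1/8}$, and *loose* otherwise. By Lemma B2 there are $O(N^{1/4})$ large positions and $O(N^{1/8})$ loose pairs. We introduce the following notation.

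- $\Delta'$ and $\Theta'$ keep the entries of $\Delta$ and $\Theta$ at the small positions, and are zero elsewhere.
- $d'$ is the part of $d$ coming from the tight pairs.
- $R$ is the part of $\sum\Phi$ coming from the large positions and the loose pairs.
- $Q(Y,Z)=a\|Y\|^2+2c\langle Y,Z\rangle+c\|Z\|^2$. This form is positive definite, because $a>c>0$.

**Lemma 5.3 (B3).** *We have*
$$\mathcal E(X)\ge\tfrac p2|S|^2+cT+Q(\Delta',\Theta')+2\psi'(-1)\,d'+R-o(1). \tag{6}$$
*If $v$ is flat, then $|(\Delta-\Delta')v|$ and $|(\Theta-\Theta')v|$ tend to $0$. If $R\to0$, then $\|\Delta-\Delta'\|$ and $d-d'$ tend to $0$.*

**Proof.** At a small position, Taylor expansion gives
$$\Phi(t,\pi)=at^2+2ct\pi+c\pi^2+O\big(N^{-1/8}(t^2+\pi^2)\big).$$
At a tight pair, $\Phi\ge\psi\ge(\psi'(-1)-o(1))(1+t)$, and each pair is counted twice. Now (6) follows from Lemmas A4 and B2.

Apply $\Delta-\Delta'$ or $\Theta-\Theta'$ to a flat vector. The diagonal and paired entries contribute a vector of norm $O(N^{-1/2})$. The large entries contribute a vector of norm $O(N^{1/4-1/2})$.

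If $R\to0$, then eventually no free position has $t_{ij}>0.6$, so none is stray. Lemma A3 then gives
$$\sum_{\text{large}}\Delta_{ij}^2+(d-d')=O(R).$$
The tight pairs contribute $O(N^{-1/8})$ to $\|\Delta\|^2$. ♠

The vector $u$ is flat. Using $|Gu|\to0$ and $\Pi u=u$, we get
$$\Delta'u=-\sqrt\vartheta\,v_2+o(1),\qquad \Theta'u=\sqrt\vartheta\,v_2+o(1). \tag{7}$$
In an orthonormal basis beginning with $u$, the first row and column therefore contribute
$$(a-c)(2\theta-\theta^2)+o(1) \tag{8}$$
to $Q(\Delta',\Theta')$.

### 5.4 The Limiting Problem

**Lemma 5.4 (B4).** *Along a subsequence we have $\mathcal E(X)\to a-\Lambda$ and $S\to0$. Moreover,*
$$\|\Delta-\Delta_g\|\to0,\qquad d\to\theta g,$$
*where either $g=0$ and $\theta\ge\theta_*$, or $g=\beta/a$ and $\theta\le\theta_*$. For $\theta=0$ we read $\Delta_g$ as $0$.*

**Proof.** There are three cases.

**Case 1: $\theta=0$.** Here $a-\Lambda=0$, so every term in (6) tends to $0$. By Lemma B3, $\|\Delta\|\to0$ and $d\to0$. We take $g=\beta/a=1$.

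**Case 2: $\theta=1$.** The contribution (8) already tends to $a-c=a-\Lambda$. So all the other contributions to (6) tend to $0$. By (7) and Lemma B3 we have $\|\Delta+v_2v_2^T\|\to0$ and $d\to0$. We take $g=0$.

**Case 3: $0<\theta<1$.** Now $v_1,v_2,w$ are flat. Pass to a subsequence so that
$$w^TGw\to g,\qquad w^T\Pi w\to\sigma\in[0,1].$$
Let $y$ and $z$ be the components of $Gw$ and $\Pi w$ in $W^\perp$. We may assume that $|y|\to\gamma$. The identities $\Pi^2=\Pi$ and $G\Pi w=0$ give
$$|z|^2\to\sigma(1-\sigma),\qquad y\cdot z\to-g\sigma.$$
The Cauchy–Schwarz inequality then gives
$$g^2\sigma\le\gamma^2(1-\sigma). \tag{9}$$

*The quadratic terms.* Split $Q(\Delta',\Theta')$ into blocks according to $\mathbb Ru\oplus\mathbb Rw\oplus W^\perp$. By Lemma B3, the $ww$ entries of $\Delta'$ and $\Theta'$ tend to $g-1+\theta$ and $\sigma-\theta$. The columns joining $w$ to $W^\perp$ are $y+o(1)$ and $z+o(1)$. So, in addition to (8), these blocks contribute in the limit
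$$a(g-1+\theta)^2+2c(g-1+\theta)(\sigma-\theta)+c(\sigma-\theta)^2+2\big[a\gamma^2-2cg\sigma+c\sigma(1-\sigma)\big]. \tag{10}$$
Let $Q^\perp\ge0$ be the contribution of the block $W^\perp\times W^\perp$.

*The term $d'$.* Since $|Gu|\to0$, we have $v_1^TGv_1\to\theta g$. On the other hand,
$$v_1^TGv_1=\frac1{2q}\Big|\sum_{\text{pairs}}(x_i+x_{i'})\Big|^2,\qquad |x_i+x_{i'}|^2=2(1+t_{ii'}).$$
The $O(N^{1/8})$ loose pairs change the first expression by $o(1)$. Applying Cauchy–Schwarz to the tight pairs gives
$$d'\ge\theta g-o(1). \tag{11}$$

*The term $T$.* The positive semidefinite matrix $Z=\Pi\circ\Pi$ equals
$$\tfrac12P+2P\circ\Theta+\Theta\circ\Theta.$$
The second summand is supported on the diagonal and the pairs, and has bounded norm. The entries of the third have bounded sum. Since $v_1$ is flat, $Zv_1=\frac12v_1+o(1)$. Using $Z\succeq Zv_1v_1^TZ/(v_1^TZv_1)$, we obtain
$$T\ge\frac{(Zv_1)^TG(Zv_1)}{v_1^TZv_1}=\frac{\theta g}2+o(1). \tag{12}$$

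*The total.* Note that $2\psi'(-1)+c/2=2(c-b)$. Adding (8), (10) and $2(c-b)\theta g$ gives
$$L=a+ag^2-2\beta g-2cg\sigma-c\sigma^2+2a\gamma^2.$$
Thus (6) becomes
$$\mathcal E(X)\ge L+\tfrac p2|S|^2+Q^\perp+R+2\psi'(-1)(d'-\theta g)-o(1). \tag{13}$$

We claim that $L\ge a-\Lambda$. If $\sigma=1$, then (9) forces $g=0$, and
$$L=a-c+2a\gamma^2.$$
If $\sigma=0$, then
$$L=a-\beta^2/a+a(g-\beta/a)^2+2a\gamma^2.$$
If $0<\sigma<1$, we use (9) and then minimize over $g$:
$$L\ge a-c\sigma^2+a\,\frac{1+\sigma}{1-\sigma}\,g^2-2(\beta+c\sigma)g\ge a-c\sigma^2-\frac{(\beta+c\sigma)^2(1-\sigma)}{a(1+\sigma)}.$$
Since $c\le\Lambda$, $\beta\le\sqrt{a\Lambda}$ and $c<\sqrt{a\Lambda}$, the right side is strictly greater than
$$a-\Lambda\sigma^2-\Lambda(1-\sigma^2)=a-\Lambda.$$
This proves the claim.

Comparing (11) and (13) with Lemma B1, we find that $L=a-\Lambda$. So $\gamma=0$, and either $g=0$ and $\Lambda=c$, or $g=\beta/a$ and $\Lambda=\beta^2/a$. We also find that $S$, $Q^\perp$, $R$ and $d'-\theta g$ all tend to $0$.

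Thus every block of $\Delta'$ tends to $0$, except the block on $W$. That block is $g\,ww^T-v_2v_2^T+o(1)$. Lemma B3 finishes the proof. ♠

### 5.5 Counting the Pairs

In all three cases the rows of $\Delta$ tend to $0$ uniformly in Euclidean norm. Indeed, either $\|\Delta\|\to0$, or $\Delta_g$ is built from flat vectors. Also
$$\|\Delta\|^2\to1-2(1-\theta)g+g^2.$$
Expanding the definition of the excess around $G_0$ gives
$$\mathcal E(X)=c(q-r)-2bd+a\|\Delta\|^2+o(1)=c(q-r)+a+ag^2-2\beta g+o(1).$$
The limit is $a-\Lambda$, and $q-r$ is an integer. Hence, for large $n$, we have $q=r-1$ when $g=0$, and $q=r$ when $g=\beta/a$.

When $\theta=0$, the equality $q=r$ ensures that $v_2$ is defined. Then $|w+v_2|\to0$ and $g=1$, so indeed $\|\Delta_g\|\to0$. This proves Theorem 3.2. ♠

## 6. The Symmetrization Theorem

*Reading Guide: this section needs §2 and the statement of Theorem 3.2.*

We work along a subsequence as in Theorem 3.2. Write $\Delta=G-G_0$. As noted in §5.5, this matrix is bounded and its rows tend to $0$ uniformly. Define
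$$(\kappa,\mu)=(\beta,\,1)\ \text{ in case (B)},\qquad (\kappa,\mu)=(b,\,\beta/a)\ \text{ in case (P)}.$$
In case (B) we have $\theta>0$, so $\beta<a$. In case (P) we have $\theta<1$, so $\beta>b$. In both cases,
$$\kappa/\mu<a. \tag{14}$$

By §2.3, the model $G_g$ has nullity $r$, and its other eigenvalues are at least $\mu$. Since $G$ has rank at most $n$, its kernel $K$ has dimension exactly $r$ for large $n$. Its other eigenvalues are at least $\mu-o(1)$. Because of this spectral gap, the projection $\Pi_K$ onto $K$ differs by $o(1)$, in operator norm, from the projection onto $\ker G_g$. The latter projection is
$$P+v_2v_2^T\ \text{ in case (B)},\qquad P-v_1v_1^T+uu^T\ \text{ in case (P)}. \tag{15}$$

### 6.1 The Stress Matrix

Let $\Omega$ be the symmetric matrix with
$$\Omega_{ij}=f'(t_{ij})\quad(i\ne j),\qquad \Omega_{ii}=-\sum_{j\ne i}t_{ij}f'(t_{ij}).$$
The Lagrange conditions at a minimizer say that $\sum_j\Omega_{ij}x_j=0$. Hence $\Omega G=0$.

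**Lemma 6.1 (C1).** $\Omega\succeq-(2\kappa+o(1))I$.

**Proof.** At a free position, $\Omega_{ij}=p+2a\Delta_{ij}+O(\Delta_{ij}^2)$. At a pair, $\Omega_{ii'}=p-b+o(1)$. On the diagonal,
$$\Omega_{ii}=p(1-x_i\cdot S)-\sum_{j\ne i}t_{ij}\varphi'(t_{ij}).$$
This is $p-b+o(1)$ for matched $i$, and $p+o(1)$ for unmatched $i$. All these estimates are uniform. Therefore, in operator norm,
$$\Omega=pN\,uu^T+(2a\Delta_g-2bP)+o(1).$$

The matrix in parentheses is bounded and preserves $W$. On $W^\perp$ it is at least $-2b\ge-2\kappa$. Its $ww$ entry tends to
$$2a(g-1+\theta)-2b\theta=2ag-2\beta.$$
This is $-2\beta$ in case (B), and $0$ in case (P). So the quadratic form of that matrix is at least $-2\kappa-o(1)$ on unit vectors in $u^\perp$. The terms involving $u$ are absorbed by $pN\,uu^T$, at a cost of $o(1)$. ♠

### 6.2 Proof of Statement 1

Write $\widetilde G-G=H'+H''$, where $H'$ is supported on the free positions and $H''$ on the pairs. The two energies are equal, and $\langle\Omega,G\rangle=0$. Taylor's theorem gives
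$$0=\langle\Omega,\widetilde G\rangle+(a+o(1))\|H'\|^2+\big(\tfrac12f''(-1)+o(1)\big)\|H''\|^2. \tag{16}$$

With respect to $K\oplus K^\perp$, write
$$\widetilde G=\begin{pmatrix}E&C\\C^T&F\end{pmatrix}.$$
The block $F$ has size $n$, and $F\succeq(\mu-o(1))I$. Since $\widetilde G$ has rank at most $n$, we must have $E=CF^{-1}C^T$. The matrix $\Omega$ is supported on $K$, so Lemma C1 gives
$$\langle\Omega,\widetilde G\rangle\ge-(2\kappa+o(1))\operatorname{tr}E\ge-\Big(\frac{2\kappa}\mu+o(1)\Big)\|C\|^2. \tag{17}$$

Now $C=\Pi_K(H'+H'')(I-\Pi_K)$. Since $H'$ is symmetric, its contribution has norm at most $\|H'\|/\sqrt2$.

The contribution of $H''$ is $o(\|H''\|)$. To see this, replace $\Pi_K$ by (15). The matrix $H''$ commutes with $P$ and annihilates $v_2$, which settles case (B). In case (P) the vectors $u$ and $v_1$ are flat, so $|H''u|$ and $|H''v_1|$ are $O(N^{-1/2}\|H''\|)$.

Combining these estimates with (16) and (17), we get
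$$0\ge\Big(a-\frac\kappa\mu-o(1)\Big)\|H'\|^2+\big(\tfrac12f''(-1)-o(1)\big)\|H''\|^2.$$
By (14), both $H'$ and $H''$ vanish for large $n$. ♠

### 6.3 Proof of Statement 2

Any permutation of the indices that preserves the matching fixes $G_g$. It therefore carries $G$ to the Gram matrix of a minimizer at the same distance from $G_g$. Statement 1 applies to every sequence of such permutations. So, for large $n$, the matrix $G$ is invariant under all of them.

It follows that $G$ preserves $W$, and acts as a scalar on the part of the range of $P$ orthogonal to $v_1$. All eigenvalues of $G$ that are close to $0$ are equal to $0$. So this scalar is $0$, which means that $x_i+x_{i'}=2m$ for a vector $m$ independent of the pair. Likewise, $G|_W$ has rank $0$ in case (B), and rank $1$ in case (P).

Let $m'$ be the mean of the unmatched points. The invariance has two further consequences.

- The vectors $x_i-m$, one from each pair, are mutually orthogonal and of equal length. They are orthogonal to $m$ and to the unmatched points.
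- The vectors $x_j-m'$, for unmatched $j$, form a centered regular simplex orthogonal to $m$ and $m'$.

In case (B) we have $m=m'=0$, and $X$ is the IBP. In case (P) the vectors $m$ and $m'$ span a line, and $X$ is a CP. ♠

## 7. Symmetric Configurations

*Reading Guide: this section proves Theorem 3.4. It needs (3), (4) and the statements of Theorems 3.2 and 3.3.*

Here we write $\theta=M/N$ and $\varepsilon=N^{-1/2}$, and we consider $\theta$ near $\theta_*$. Parametrize the CPs by $(\xi,\zeta)$, where
$$h=\varepsilon\xi\sqrt{\frac\theta{1-\theta}},\qquad k=\varepsilon\xi\sqrt{\frac{1-\theta}\theta}+\frac{\varepsilon^2\zeta}\theta.$$
Then $Mk-2rh=\zeta$.

In (4) substitute $2r=(1-\theta)\varepsilon^{-2}$ and $M=\theta\varepsilon^{-2}$. Each of $h^2$, $hk$ and $(Mk^2-1)/(M-1)$ is $\varepsilon^2$ times a smooth function. Since $\varphi$ vanishes doubly at $0$, the excess is a function $F(\xi,\zeta,\theta,\varepsilon)$ that extends smoothly across $\varepsilon=0$. It is invariant under $(\zeta,\varepsilon)\mapsto(-\zeta,-\varepsilon)$, and
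$$F(\xi,\zeta,\theta,0)=p\zeta^2+a+a\xi^4-2\beta\xi^2.$$

This last function has a nondegenerate minimum at $(\xi,\zeta)=(\sqrt{\beta/a},0)$. By the implicit function theorem, for $\theta$ in a small interval $I$ around $\theta_*$ and for small $\varepsilon$, the function $F$ has exactly one critical point in a fixed neighborhood of these minima. Its critical value $F_P(\theta,\varepsilon)$ is smooth and even in $\varepsilon$, and
$$F_P(\theta,0)=a-\beta^2/a.$$
Similarly, (3) is a smooth function $F_B(\theta,\varepsilon)$, even in $\varepsilon$, with $F_B(\theta,0)=a-c$.

Suppose that a CP is a minimizer. After a reflection we may assume that $\xi\ge0$. We have
$$\xi^2=v_1^TGv_1/\theta,\qquad |\zeta|=|S|.$$
By Theorems 3.2 and 3.3, for large $n$ the point $(\xi,\zeta)$ lies in the neighborhood above. It is a critical point of $F$, so its excess is $F_P$.

For large $n$, every minimizer is the IBP or a CP, and both $F_B$ and $F_P$ are attained by actual configurations. Hence the IBP is a minimizer exactly when $F_B\le F_P$, and some CP is a minimizer exactly when $F_P\le F_B$.

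For fixed $n$ we have $\varepsilon^2=(1+\theta)/(2n)$. So, as a function of $\theta\in I$,
$$F_P-F_B=c-\frac{\beta(\theta)^2}a+O(1/n),$$
and the error is also $O(1/n)$ after one differentiation in $\theta$. The main term vanishes at $\theta_*$ and has derivative $2\beta(a-b)/a>0$. Thus, for large $n$, the difference $F_P-F_B$ is strictly increasing on $I$. It has a unique zero $\theta_n=\theta_*+O(1/n)$. This proves Theorem 3.4. ♠

## 8. References

[BBCGKS] B. Ballinger, G. Blekherman, H. Cohn, N. Giansiracusa, E. Kelly, A. Schürmann, *Experimental study of energy-minimizing point configurations on spheres*, Experimental Math. **18** (2009), 257–283.

[BC] B. Bukh, C. Cox, *Nearly orthogonal vectors and small antipodal spherical codes*, Israel J. Math. **238** (2020), 359–388.

[CK] H. Cohn, A. Kumar, *Universally optimal distribution of points on spheres*, J. Amer. Math. Soc. **20** (2007), 99–148.

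[D] P. D. Dragnev, *Log-optimal configurations on the sphere*, arXiv:1504.02544.

[DLT] P. D. Dragnev, D. A. Legg, D. W. Townsend, *Discrete logarithmic energy on the sphere*, Pacific J. Math. **207** (2002), 345–357.

[DM] P. D. Dragnev, O. R. Musin, *Log-optimal $(d+2)$-configurations in $d$-dimensions*, arXiv:1909.09909.

[GP] A. Glazyrin, J. Park, *Repeated minimizers of $p$-frame energies*, SIAM J. Discrete Math. **34** (2020), 2411–2423.

[K] W. Kuperberg, *Optimal arrangements in packing congruent balls in a spherical container*, Discrete Comput. Geom. **37** (2007), 205–212.

[KLT] L. Kryvonos, L. Liehr, M. A. Taylor, *Energy minimization for eight points on the sphere*, arXiv:2609.22077.

[MKS] T. W. Melnyk, O. Knop, W. R. Smith, *Extremal arrangements of points and unit charges on a sphere: equilibrium configurations revisited*, Canad. J. Chem. **55** (1977), 1745–1761.

[R] R. A. Rankin, *The closest packing of spherical caps in $n$ dimensions*, Proc. Glasgow Math. Assoc. **2** (1955), 139–144.

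[S] R. E. Schwartz, *Divide and conquer: a distributed approach to five point energy minimization*, arXiv:2301.05090.

[T] A. Tumanov, *Minimal biquadratic energy of five particles on a 2-sphere*, Indiana Univ. Math. J. **62** (2013), 1717–1731.

[XWX] K. Xie, J. Wu, X. Xie, *The Thomson problem for eleven points*, arXiv:2612.10505.
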